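\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\widehat{\mathbb E}}
\newcommand{\bE}{\breve{\mathbb E}}
\newcommand{\V}{\widehat{\mathbb V}}
\newcommand{\Vs}{\widehat{\mathbb V}^{\ast}}
\newcommand{\Cs}{\mathbb C^{\ast}}
\newcommand{\VP}{\mathbb V^{\mathscr P}}
\newcommand{\HH}{\mathscr H}
\newcommand{\PP}{\mathscr P}
\newcommand{\um}{\overline{\mu}}
\newcommand{\lm}{\underline{\mu}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the necessary and sufficient condition for the
strong law of large numbers under sub-linear expectations\par}
\end{center}
\begin{center}
Claude\\
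Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:} Zhang (2021) proved that a finite Choquet first moment is
necessary and sufficient for the strong law of large numbers under a sub-linear
expectation, and identified the cluster set of the sample means, without assuming
that the capacities are continuous. We give a short, self-contained proof of the
whole theorem. It rests on one observation: for a sequence of bounded independent
random variables, a single measure in the representing family attains all the
upper means, and under this measure the variables are uncorrelated. Chebyshev's
inequality is then the only probability inequality needed.

{\bf Keywords:} sub-linear expectation, capacity, strong law of large numbers,
cluster set

{\bf AMS 2020 subject classifications:} 60F15
\end{quote}

\section{Introduction and notation}

Kolmogorov's strong law says that the averages $S_n/n=(X_1+\dots+X_n)/n$ of
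independent and identically distributed (i.i.d.) random variables have a finite
almost sure limit exactly when $X_1$ is integrable, the limit being the mean.
Under a sub-linear expectation $\E$ in the sense of Peng (2019), the mean splits
into a lower mean $\lm$ and an upper mean $\um$. The strong law then has three
parts: the cluster points of $S_n/n$ lie in $[\lm,\um]$; they fill this interval
with upper capacity one; and the moment condition is necessary.

Chen (2016) obtained the first two parts for a continuous capacity, with a moment
of order greater than one. Zhang (2016) worked instead with a finite Choquet first
moment and a uniform integrability condition, and proved the necessity of the
former, still using continuity. The definitive form is Theorem 3.1 of Zhang (2021),
in which uniform integrability is dropped and continuity is replaced by a
compactness or regularity condition. Its proof copies the sequence to
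$\mathbb R^\infty$ and constructs product measures there. It also uses a maximal
inequality for each of the upper and lower capacities, and a converse
Borel--Cantelli lemma for capacities.

Later work has reached parts of the theorem by other routes. Song (2022) realized
each point of $[\lm,\um]$ as an almost sure limit on a Polish space, using extreme
points of the representing family. Zhang (2023) realized random limits and random
cluster sets, using measures under which the suitably centred variables are
martingale differences; see also Zhang and Song (2026). Kozlov (2026) applied the
method of Etemadi (1981), together with a Rosenthal inequality, to the first part
for non-negative variables under a lower-continuous expectation.

The aim of this note is to prove all of Zhang's theorem by second moment
calculations on the original space. The idea is the following. Independence makes
$\E$ additive on sums $Y_1+\dots+Y_n$ of bounded variables. A measure that
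maximizes the mean of the sum must therefore maximize the mean of every term, and
this forces the terms to be uncorrelated. Applied to truncations of $\pm X_i$,
this gives the second part of the strong law. Applied to Lipschitz substitutes for
the indicators of $\{|X_i|>a_i\}$, it gives the third. No product measure,
conditional expectation, maximal inequality or converse Borel--Cantelli lemma for
capacities is needed, and the representing family need not be convex.

To our knowledge this use of a simultaneous maximizer is new. The devices combined
with it are classical: Etemadi's geometric subsequences for the first part,
Rajchman's subsequence of squares (see Chung (2001), Theorem 5.1.2) for the second,
and the variance proof of the Borel--Cantelli lemma (Erd\H os and R\'enyi (1959))
for the third. We do not treat the further theorems of Zhang (2021) on
Marcinkiewicz rates, series and random vectors.

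We now fix the setting, which is that of Zhang (2021). Let $(\Omega,\mathcal F)$
be a measurable space. Let $\HH$ be a linear space of measurable real functions
that is stable under composition with every $\varphi:\mathbb R^n\to\mathbb R$
satisfying $|\varphi(x)-\varphi(y)|\le C(1+|x|^m+|y|^m)|x-y|$ for some $C$ and $m$.
A \emph{sub-linear expectation} is a map $\E:\HH\to[-\infty,\infty]$ that is
monotone, preserves constants, is positively homogeneous, and is sub-additive
whenever the sum of the two expectations is defined. On the space $\HH_b$ of
bounded elements of $\HH$ it is finite, and the axioms give, for every real $a$,
\begin{equation}\label{basic}
\E[\xi+a]=\E[\xi]+a,\qquad a\E[\xi]\le\E[a\xi],\qquad
|\E[\xi]-\E[\eta]|\le\E[|\xi-\eta|].
\end{equation}

Write $C_{b,Lip}$ for the bounded Lipschitz functions. A sequence $\{X_n\}$ in
$\HH$ is \emph{identically distributed} if $\E[\varphi(X_n)]=\E[\varphi(X_1)]$ for
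all $n$ and all $\varphi\in C_{b,Lip}(\mathbb R)$. It is \emph{independent} if, for
all $n\ge2$ and $\varphi\in C_{b,Lip}(\mathbb R^n)$,
\begin{equation}\label{indep}
\E[\varphi(X_1,\dots,X_n)]
=\E\Big[\E[\varphi(x,X_n)]\big|_{x=(X_1,\dots,X_{n-1})}\Big].
\end{equation}
Zhang (2021) requires \eqref{indep} for a larger class of test functions, so his
sequences are covered. If $\{X_n\}$ is i.i.d.\ and $u$ is Lipschitz, then
$\{u(X_n)\}$ is i.i.d.

Three capacities on $\mathcal F$ are attached to $\E$:
\begin{align*}
\V(A)&=\inf\{\E[\xi]: I_A\le\xi\in\HH\},\\
\Vs(A)&=\inf\Big\{\sum_{n}\V(A_n): A\subset\bigcup_{n}A_n,\ A_n\in\mathcal F\Big\},\\
\Cs(A)&=\inf\Big\{\lim_{n}\E[g_1+\dots+g_n]: I_A\le\sum_{n}g_n,\ 0\le g_n\in\HH\Big\}.
\end{align*}
All three are monotone and sub-additive, and $\Vs$, being an outer measure, is
countably sub-additive. By its definition, $V=\V$ satisfies
\begin{equation}\label{sandwich}
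\E[f]\le V(A)\le\E[g]\quad\text{whenever } 0\le f\le I_A\le g,\ \ f,g\in\HH .
\end{equation}
The Choquet integral of $\xi\ge0$ is $C_{\V}(\xi)=\int_0^\infty\V(\xi>t)\,dt$. We
put $X^{(c)}=(-c)\vee X\wedge c$, and $\bE[X]=\lim_{c\to\infty}\E[X^{(c)}]$ when
the limit exists. For a probability measure $P$ we write $P[\xi]=\int\xi\,dP$.

The last two parts of the strong law are proved under any one of the following
conditions, which correspond to (a)--(d) in Zhang (2021). Each specifies a family
$\PP$ of probability measures on $\sigma(\HH)$.
\begin{description}
\item[\rm(C1)] $\E[\xi]=\sup_{P\in\PP}P[\xi]$ for $\xi\in\HH_b$. Moreover, given
$Y_1,Y_2,\ldots\in\HH_b$, every sequence in $\PP$ has a subsequence $\{P_k\}$ for
which some $P\in\PP$ satisfies
$P_k[\varphi(Y_1,\dots,Y_d)]\to P[\varphi(Y_1,\dots,Y_d)]$ for all $d$ and all
$\varphi\in C_{b,Lip}(\mathbb R^d)$.
\item[\rm(C2)] $\E[\xi_n]\to0$ whenever $\HH_b\ni\xi_n\downarrow0$. Here $\PP$
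consists of all $P$ with $P[\xi]\le\E[\xi]$ for $\xi\in\HH_b$.
\item[\rm(C3)] $\Omega$ is a complete separable metric space, the elements of
$\HH$ are continuous, and some capacity $V$ satisfying \eqref{sandwich} is tight:
for each $\epsilon>0$ there is a compact $K$ with $V(K^c)<\epsilon$. Here $\PP$ is
as in (C2).
\item[\rm(C4)] $\Omega$ is a complete separable metric space, the elements of
$\HH$ are continuous, and $\E[\xi]=\max_{P\in\PP}P[\xi]$ for a weakly compact
family $\PP$ of Borel probability measures (which we restrict to $\sigma(\HH)$).
\end{description}
In every case $P[\xi]\le\E[\xi]$ for $P\in\PP$ and $\xi\in\HH_b$. The fourth
capacity is $\VP(A)=\sup_{P\in\PP}P(A)$, $A\in\sigma(\HH)$.

\section{Basic tools}

Besides the Hahn--Banach theorem, we use the Daniell--Stone theorem (Dudley
(2002), Theorem 4.5.2) in the following form. Let $L$ be a positive linear
functional on a vector lattice of bounded functions that contains the constants.
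If $L(1)=1$ and $L(\xi_n)\to0$ whenever $\xi_n\downarrow0$, then $L$ is
integration against a probability measure on the $\sigma$-field generated by the
lattice.

Throughout this section $\{X_i\}$ is independent and $Y_i=\varphi_i(X_i)$ with
$\varphi_i\in C_{b,Lip}(\mathbb R)$. Let $W$ be a bounded Lipschitz function of
$(X_1,\dots,X_{j-1})$. By \eqref{indep},
\begin{gather}
\E[W+Y_j]=\E[W]+\E[Y_j],\label{add}\\
\E[WY_j]=\E\big[W\,\E[Y_j]\big]\le0\quad\text{if } W\ge0\text{ and }\E[Y_j]\le0.
\label{mult}
\end{gather}
These are the only consequences of independence that we need. The first tool is
the key to the proof.

\begin{proposition}\label{key}
Assume one of {\rm(C1)--(C4)}. Then there is $P\in\PP$ such that $P[Y_i]=\E[Y_i]$
for every $i$. Under any such $P$, the $Y_i$ are pairwise uncorrelated.
\end{proposition}

\noindent{\bf Proof.} As in Zhang (2021), there are really two cases. Clearly (C4)
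implies (C1). Also (C3) implies (C2). Indeed, if $M\ge\xi_n\downarrow0$ and
$V(K^c)<\epsilon$ with $K$ compact, then Dini's theorem gives
$(\xi_n-\epsilon)^+\le MI_{K^c}$ for large $n$, so that
$\E[\xi_n]\le(1+M)\epsilon$.

Assume (C1). By \eqref{add}, $\E[\sum_{i\le n}Y_i]=\sum_{i\le n}\E[Y_i]$, so there
is $P_n\in\PP$ with
\[
\sum_{i\le n}\big(\E[Y_i]-P_n[Y_i]\big)\le 1/n .
\]
Each term is non-negative. Hence $P_n[Y_i]\to\E[Y_i]$ for every $i$, and the
subsequential limit $P\in\PP$ supplied by (C1) has $P[Y_i]=\E[Y_i]$.

Assume (C2). For real $a_1,\dots,a_n$, \eqref{basic} and \eqref{add} give
\[
\sum_i a_i\E[Y_i]\le\sum_i\E[a_iY_i]=\E\Big[\sum_i a_iY_i\Big].
\]
Applied to $(a_i)$ and $(-a_i)$, this shows that the left side vanishes if
$\sum a_iY_i=0$. So $L(\sum a_iY_i)=\sum a_i\E[Y_i]$ defines a linear functional
$L\le\E$ on the span of the $Y_i$. Extend it by Hahn--Banach to $L\le\E$ on
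$\HH_b$. Since $-\E[-\xi]\le L(\xi)\le\E[\xi]$, the Daniell--Stone theorem
applies. It gives the required $P$ on $\sigma(\HH_b)=\sigma(\HH)$.

Finally, let $i<j$, $M=\sup|Y_i|$ and $Z=Y_j-\E[Y_j]$. Then $P[Z]=\E[Z]=0$, so by
\eqref{mult},
\[
\pm P[Y_iZ]=P[(M\pm Y_i)Z]\le\E[(M\pm Y_i)Z]\le0 .
\]
Thus the covariance $P[Y_iZ]$ is zero. \hfill$\Box$

\begin{remark}\rm
The last display is the equality case, in unconditional form, of the bound
$P[Y_j\mid X_1,\dots,X_{j-1}]\le\E[Y_j]$ of Guo and Li (2021).
\end{remark}

The second tool stands in for the variance of a sum under $\E$ itself. It is the
easiest case of the moment inequalities of Zhang (2016).

\begin{lemma}\label{second}
If $\E[Y_i]\le0$ for $i\le n$ and $T_j=Y_1+\dots+Y_j$, then
$\E[(T_n^+)^2]\le\sum_{i\le n}\E[Y_i^2]$.
\end{lemma}

\noindent{\bf Proof.} We have
$(T_j^+)^2\le(T_{j-1}^++Y_j)^2=(T_{j-1}^+)^2+2T_{j-1}^+Y_j+Y_j^2$. Apply $\E$, use
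\eqref{mult} on the middle term, and induct on $j$. \hfill$\Box$

\medskip
The last lemma records two standard comparisons.

\begin{lemma}\label{compare}
{\rm(i)} If $0\le\xi\in\HH_b$, then $\E[\xi]\le C_{\V}(\xi)$.

{\rm(ii)} Under any of {\rm(C1)--(C4)}, $\VP\le\Cs\le\Vs\le\V\le1$ on
$\sigma(\HH)$.
\end{lemma}

\noindent{\bf Proof.} (i) For $\delta>0$, $\xi$ is the finite sum
$\sum_{k\ge0}\delta\wedge(\xi-k\delta)^+$. By \eqref{sandwich},
$\E[\xi]\le\delta\sum_{k\ge0}\V(\xi>k\delta)\le\delta+C_{\V}(\xi)$.

(ii) Let $I_A\le\sum g_n$ with $0\le g_n\in\HH$, and let $P\in\PP$. Monotone
convergence gives
$P(A)\le\lim_nP[1\wedge\sum_{i\le n}g_i]\le\lim_n\E[\sum_{i\le n}g_i]$. So
$\VP\le\Cs$. If $A\subset\bigcup A_n$ and $I_{A_n}\le g_n\in\HH$, then
$\Cs(A)\le\sum\E[g_n]$. So $\Cs\le\Vs$. The remaining inequalities are immediate.
\hfill$\Box$

\section{The law of large numbers}

From now on $\{X_n\}$ is i.i.d.\ in $(\Omega,\HH,\E)$, and
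\[
S_n=\sum_{i=1}^nX_i,\qquad \um=\bE[X_1],\qquad \lm=-\bE[-X_1].
\]
The cluster set of a real sequence $\{x_n\}$ is denoted by $C\{x_n\}$. The
following is Theorem 3.1 of Zhang (2021).

\begin{theorem}\label{main}
{\rm(a)} Suppose that
\begin{equation}\label{moment}
C_{\V}(|X_1|)<\infty .
\end{equation}
Then $\lm$ and $\um$ exist and are finite, and
\begin{equation}\label{bounds}
\Vs\Big(\liminf_{n\to\infty}\frac{S_n}{n}<\lm\ \text{ or }\
\limsup_{n\to\infty}\frac{S_n}{n}>\um\Big)=0 .
\end{equation}
If in addition one of {\rm(C1)--(C4)} holds, then for each
$\mathbb V\in\{\VP,\Cs,\Vs,\V\}$,
\begin{gather}
\mathbb V\Big(\liminf_{n\to\infty}\frac{S_n}{n}=\lm\ \text{ and }\
\limsup_{n\to\infty}\frac{S_n}{n}=\um\Big)=1,\label{ends}\\
\mathbb V\Big(C\Big\{\frac{S_n}{n}\Big\}=[\lm,\um]\Big)=1.\label{cluster}
\end{gather}

{\rm(b)} Assume one of {\rm(C1)--(C4)}. If
$\mathbb V(\limsup_{n}|S_n|/n=\infty)<1$ for some
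$\mathbb V\in\{\VP,\Cs,\Vs,\V\}$, then \eqref{moment} holds.
\end{theorem}

The same proof yields the analogue of Kolmogorov's theorem, Corollary 3.1 of
Zhang (2021), for the three countably sub-additive capacities.

\begin{corollary}\label{cor}
Assume one of {\rm(C1)--(C4)}. Let $\mathbb V\in\{\VP,\Cs,\Vs\}$ and
$\mathcal V(A)=1-\mathbb V(A^c)$.

{\rm(a)} Under \eqref{moment}, $\mathbb V(S_n/n\to b)$ equals $1$ if
$b\in[\lm,\um]$, and $0$ otherwise.

{\rm(b)} Let $b$ be a finite random variable, measurable for the $\sigma$-field on
which $\mathbb V$ is defined. Then $\mathcal V(S_n/n\to b)=1$ if and only if
\eqref{moment} holds, $\lm=\um$ and $\mathcal V(b=\um)=1$.
\end{corollary}

\begin{remark}\rm
Zhang (2021) also lists $\V$ in the corollary. That case is covered when $\V$ is
countably sub-additive, since then $\V=\Vs$, but it fails in general. Take fair
coin tossing on $\Omega=\{0,1\}^{\mathbb N}$, with $\HH=C(\Omega)$ and $\E$ the
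ordinary expectation. Then (C4) holds and $\lm=\um=1/2$. Yet $\{S_n/n\to1\}$ is
dense in $\Omega$, so its $\V$-capacity is $1$. Theorem \ref{main} is not affected.
\end{remark}

\section{Proofs of the law of large numbers}

Put $G(t)=\V(|X_1|>t)$ and $r(c)=\int_c^\infty G(t)\,dt$. Condition \eqref{moment}
says that $r(0)<\infty$, and it implies $r(c)\to0$ as $c\to\infty$.

\begin{lemma}\label{trunc}
Under \eqref{moment}, $\lm$ and $\um$ exist, $-\infty<\lm\le\um<\infty$, and
\begin{equation}\label{means}
\big|\E[(-a)\vee(\pm X_1)\wedge b]-\bE[\pm X_1]\big|\le r(c)
\qquad\text{for } a,b\ge c\ge0 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} For $d\ge a\vee b$ we have
$|(-a)\vee X_1\wedge b-X_1^{(d)}|\le(|X_1|\wedge d-c)^+$. By Lemma
\ref{compare}(i), the right side has expectation at most $r(c)$. Taking $a=b=c$
shows that $\E[X_1^{(d)}]$ is Cauchy as $d\to\infty$, and letting $d\to\infty$
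gives \eqref{means}. The same applies to $-X_1$. Finally
$-\E[-X_1^{(d)}]\le\E[X_1^{(d)}]$ by \eqref{basic}. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} Condition \eqref{moment} is assumed in
Steps 1--3, and one of (C1)--(C4) in Steps 2--4.

\medskip
\noindent\emph{Step 1: proof of \eqref{bounds}.} Fix $c,\epsilon>0$ and
$\alpha>1$, and set
\[
\nu=\um+r(c),\qquad R_n=\sum_{i\le n}X_i\vee(-c),\qquad
A_n=\{R_n>n(\nu+\epsilon)\}.
\]
For a given $n\ge c$, let $Y_i=\big((-c)\vee X_i\wedge n\big)-\nu$ and
$T_n=\sum_{i\le n}Y_i$. Then $Y_i^2\le2(X_i^2\wedge n^2)+2\nu^2$, and
$\E[Y_i]\le0$ by \eqref{means}. On $A_n$, either $X_i>n$ for some $i\le n$, or
$T_n>n\epsilon$. Hence
\[
I_{A_n}\le\frac1{n^2}\sum_{i\le n}(X_i^2\wedge n^2)+\frac{(T_n^+)^2}{n^2\epsilon^2}.
\]
Lemmas \ref{second} and \ref{compare}(i) now give, with $K$ independent of $n$,
\[
\V(A_n)\le\frac Kn\Big(1+\E[X_1^2\wedge n^2]\Big)
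\le\frac Kn\Big(1+\int_0^n2tG(t)\,dt\Big).
\]
Let $n_k=\lceil\alpha^k\rceil$. Since $\alpha^k\le n_k\le2\alpha^k$, we have
$\sum_{k:\,n_k>t}1/n_k\le2\alpha/((\alpha-1)t)$. Therefore
\[
\sum_k\frac1{n_k}\int_0^{n_k}2tG(t)\,dt\le\frac{4\alpha}{\alpha-1}\,r(0)<\infty .
\]
So $\sum_k\V(A_{n_k})<\infty$, and
$\Vs(A_{n_k}\text{ i.o.})\le\inf_l\sum_{k\ge l}\V(A_{n_k})=0$.

The sequence $R_n+cn$ is non-negative and non-decreasing, and it dominates
$S_n+cn$. Thus, outside the null event just found,
\[
\limsup_{n\to\infty}\frac{S_n}{n}+c
\le\limsup_{k\to\infty}\frac{R_{n_{k+1}}+cn_{k+1}}{n_k}
\le\alpha\big(\um+r(c)+\epsilon+c\big).
\]
Let $\alpha\downarrow1$ and $\epsilon\downarrow0$, and then $c\to\infty$, all
along sequences. Countable sub-additivity gives $\Vs(\limsup S_n/n>\um)=0$. The
same result for $\{-X_i\}$ completes the proof of \eqref{bounds}.

\medskip
\noindent\emph{Step 2: for every sequence of numbers $\mu_i\in\{\lm,\um\}$ there
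is $P\in\PP$ such that}
\begin{equation}\label{track}
\frac1n\sum_{i\le n}(X_i-\mu_i)\to0\qquad P\text{-a.s.}
\end{equation}
(This statement is a special case of Theorem 2.1 of Zhang (2023); we prove it
directly.) Let $\sigma_i=1$ if $\mu_i=\um$, and $\sigma_i=-1$ otherwise. Put
$c_i=i^{1/5}$ and $Y_i=X_i^{(c_i)}$, and take $P$ from Proposition \ref{key}
applied to $\{\sigma_iY_i\}$. Then $|P[Y_i]-\mu_i|\le r(c_i)\to0$ by
\eqref{means}, and the $Y_i$ are uncorrelated under $P$.

Consequently $D_n=\sum_{i\le n}(Y_i-P[Y_i])$ satisfies $P[D_n^2]\le n^{7/5}$. So
\[
\sum_kP\big[(D_{k^2}/k^2)^2\big]\le\sum_kk^{-6/5}<\infty,
\]
and $D_{k^2}/k^2\to0$ a.s. For $k^2\le n<(k+1)^2$ we have
$|D_n-D_{k^2}|\le4k(k+1)^{2/5}=o(k^2)$. Hence $D_n/n\to0$ a.s.

It remains to remove the truncation. For fixed $c$, we have
$|X_i-Y_i|\le(|X_i|-c)^+$ for all large $i$. The variables $(|X_i|-c)^+$ are
i.i.d.\ with Choquet integral $r(c)$, so their upper mean is at most $r(c)$ by
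Lemma \ref{compare}(i). Apply Step 1 to them. Since $P\le\Vs$,
\[
\limsup_{n\to\infty}\frac1n\sum_{i\le n}|X_i-Y_i|\le r(c)\qquad P\text{-a.s.}
\]
Letting $c\to\infty$ through the integers proves \eqref{track}.

\medskip
\noindent\emph{Step 3: proof of \eqref{ends} and \eqref{cluster}.} For
$k!\le i<(k+1)!$, let $\mu_i=\um$ if $k$ is even and $\mu_i=\lm$ if $k$ is odd.
The averages $b_n=n^{-1}\sum_{i\le n}\mu_i$ have lower limit $\lm$ and upper limit
$\um$, and $b_{n+1}-b_n\to0$. So $C\{b_n\}=[\lm,\um]$. For the measure $P$ of
Step 2, $S_n/n-b_n\to0$ a.s. Hence the events in \eqref{ends} and \eqref{cluster}
have $P$-probability one. By Lemma \ref{compare}(ii), all four capacities give
them the value one.

\medskip
\noindent\emph{Step 4: proof of {\rm(b)}.} Suppose that $r(0)=\infty$. As $G$ is
bounded and non-increasing, $\sum_nG(2jn)=\infty$ for every $j\ge1$. Cut
$\mathbb N$ into consecutive finite blocks $B_1,B_2,\dots$ with
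$\sum_{n\in B_j}G(2jn)\ge1$, and put $a_n=jn$ for $n\in B_j$. Then
$a_n/n\to\infty$ and $\sum_nG(2a_n)=\infty$.

Let $Y_n=1\wedge(|X_n|/a_n-1)^+$. Identical distribution and \eqref{sandwich} give
$\E[Y_n]\ge G(2a_n)$. Take $P$ from Proposition \ref{key}. Under $P$, the sum
$Y_1+\dots+Y_n$ has mean $s_n=\sum_{i\le n}\E[Y_i]\to\infty$ and variance at most
$\sum_{i\le n}P[Y_i^2]\le s_n$. By Chebyshev's inequality,
\[
P\Big(\sum_{i=1}^\infty Y_i\le\frac{s_n}2\Big)
\le P\Big(\sum_{i=1}^nY_i\le\frac{s_n}2\Big)\le\frac4{s_n}\to0 .
\]
So $\sum_iY_i=\infty$ a.s., and therefore $|X_n|>a_n$ infinitely often. Since
$|X_n|\le|S_n|+|S_{n-1}|$, it follows that $\limsup|S_n|/n=\infty$ $P$-a.s. By
Lemma \ref{compare}(ii), all four capacities give this event the value one, which
proves (b). \hfill$\Box$

\bigskip
\noindent{\bf Proof of Corollary \ref{cor}.} (a) For $b\notin[\lm,\um]$, use
\eqref{bounds} and $\mathbb V\le\Vs$. Otherwise write
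$b=\theta\um+(1-\theta)\lm$ with $\theta\in[0,1]$. Let $\mu_i=\um$ when
$\lfloor i\theta\rfloor>\lfloor(i-1)\theta\rfloor$, and $\mu_i=\lm$ for the other
$i$. Then $n^{-1}\sum_{i\le n}\mu_i\to b$, and \eqref{track} applies.

(b) If $\mathcal V(S_n/n\to b)=1$, then $S_n/n$ has a finite limit outside a
$\mathbb V$-null event. Theorem \ref{main}(b) gives \eqref{moment}, and
\eqref{ends} gives $\lm=\um$. Whenever these two conditions hold, \eqref{bounds}
shows that $S_n/n\to\um$ outside a $\mathbb V$-null event. By sub-additivity,
$\mathcal V(S_n/n\to b)=1$ is then equivalent to $\mathcal V(b=\um)=1$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Chen} Chen, Z. (2016). Strong laws of large numbers for sub-linear
expectations. \emph{Sci. China Math.} {\bf 59}, 945--954.

\bibitem{Chung} Chung, K. L. (2001). \emph{A Course in Probability Theory}, 3rd
ed. Academic Press.

\bibitem{Dudley} Dudley, R. M. (2002). \emph{Real Analysis and Probability}.
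Cambridge University Press.

\bibitem{ER} Erd\H os, P. and R\'enyi, A. (1959). On Cantor's series with
convergent $\sum1/q_n$. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}
{\bf 2}, 93--109.

\bibitem{Etemadi} Etemadi, N. (1981). An elementary proof of the strong law of
large numbers. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 55}, 119--122.

\bibitem{GL} Guo, X. and Li, X. (2021). On the laws of large numbers for
pseudo-independent random variables under sublinear expectation.
\emph{Statist. Probab. Lett.} {\bf 172}, 109042.

\bibitem{Kozlov} Kozlov, I. V. (2026). On the strong law of large numbers under
sublinear expectations. arXiv:2607.17662.

\bibitem{Peng} Peng, S. (2019). \emph{Nonlinear Expectations and Stochastic
Calculus under Uncertainty}. Springer.

\bibitem{Song} Song, Y. (2022). A strong law of large numbers under sublinear
expectations. arXiv:2207.04611.

\bibitem{Z16} Zhang, L.-X. (2016). Rosenthal's inequalities for independent and
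negatively dependent random variables under sub-linear expectations with
applications. \emph{Sci. China Math.} {\bf 59}, 751--768.

\bibitem{Z21} Zhang, L.-X. (2021). The sufficient and necessary conditions of the
strong law of large numbers under the sub-linear expectations. arXiv:2104.08471.

\bibitem{Z23} Zhang, L.-X. (2023). The limit points of the strong law of large
numbers under the sub-linear expectations. arXiv:2311.11100.

\bibitem{ZS} Zhang, L.-X. and Song, Y. (2026). Limit laws of the iterated
logarithm under sub-linear expectations. arXiv:2608.30848.

\end{thebibliography}

\end{document}
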